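# Containment in regular tournaments is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** An oriented graph is *Turánable* if every sufficiently large regular tournament contains it. Bollobás and Häggkvist characterized the Turánable tournaments, and Araujo and Xiang conjectured a characterization of all Turánable oriented graphs. We prove that no effective characterization exists: Turánability is undecidable. We also give an explicit counterexample to the Araujo–Xiang conjecture.

## 1. Introduction

Write $\delta^0(G)$ for the minimum of all in- and outdegrees of $G$. Let $\kappa^0(H)\le 1/2$ be the infimum of those $\kappa$ for which every sufficiently large oriented graph $G$ with $\delta^0(G)\ge\kappa|G|$ contains $H$.

For a tournament $K$, let $K[s]$ be obtained by replacing each vertex with a transitive tournament on $s$ vertices. Let $F_1=C_3$ be the cyclic triangle, and obtain $F_{r+1}$ by replacing each vertex of $F_r$ with a cyclic triangle. Let $C_\ell^k$ be the $k$th power of the directed $\ell$-cycle.

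**Previous results.**

- Bollobás and Häggkvist [2] proved that a tournament is Turánable if and only if it lies in some $C_3[s]$.
- DeBiasio, Han, Lo, Molla, Piga and Treglown [4] proved the same for powers of cycles, and conjectured it for all oriented graphs.
- Araujo and Xiang [1] disproved that conjecture. They conjectured instead that $H$ is Turánable if and only if $H\subseteq F_r$ and $H\subseteq C_{2k+1}^k$ for some $r,k$.
- Chen, Lu, Wang and Zhang [3] found infinitely many Turánable graphs lying in no $C_3[s]$. They also solved the corresponding tiling problem when $H$ is a tournament.

**New results.** We settle the characterization problem negatively.

**Theorem 1.** *No recursively enumerable set of oriented graphs contains every $H$ that is avoided by infinitely many regular tournaments while containing no $H$ with $\kappa^0(H)<1/2$.*

*In particular, it is undecidable whether a given oriented graph $H$ is Turánable, and it is undecidable whether $\kappa^0(H)<1/2$.*

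The theorem also covers the definition of Turánability in [1], which uses all hosts with $\delta^0(G)=\lfloor(|G|-1)/2\rfloor$.

**Corollary 2.**

(a) *The Araujo–Xiang conjecture is false.*

(b) *There is no computable $\gamma:\mathbb N\to\mathbb Q_{>0}$ such that $\kappa^0(H)<1/2$ implies $\kappa^0(H)\le 1/2-\gamma(|H|)$.*

Section 7 gives an independent proof of (a) with an explicit graph.

**Method.** In Lemma 3 we use an identity from Li and Molla's paper on cyclic triangle factors [9]. In a nearly regular tournament, every arc $uv$ satisfies
$$|N^+(v)\cap N^-(u)|=|N^+(u)\cap N^-(v)|+o(n).\tag{1}$$
They use (1) to show that cyclic triangles link all vertices together unless the host is close to a cyclic tripartite structure.

We prove a dichotomy of the same kind. Either the host contains an iterated tripartite structure $F_q$, or it contains a bounded forbidden configuration, or repeatedly completing arcs to cyclic triangles produces an arbitrarily long rigid chain. We choose the forbidden configurations so that this chain must spell out a computation. A categorical product then merges them into a single graph.

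Undecidability was known for inequalities between homomorphism densities [6]. Here the question is only whether one fixed graph must appear.

## 2. Preliminaries

### 2.1 Tournaments of positive density

**Lemma 3.** *Let $G_1,G_2,\dots$ be oriented graphs with order $n\to\infty$ and $\delta^0\ge(1/2-o(1))n$. There is a class $\mathcal A$ of finite tournaments, each contained in some $G_i$, with the following properties.*

- **(A1)** *$\mathcal A$ contains the one-vertex tournament and is closed under taking subtournaments.*
- **(A2)** *If $K\in\mathcal A$, then $K[s]\in\mathcal A$ for all $s$.*
- **(A3)** *If $u\to v$ in $K\in\mathcal A$, then some extension $K+w\in\mathcal A$ has $v\to w\to u$.*

*Proof.* Pass to a subsequence along which the density of every finite tournament converges. Let $\mathcal A$ consist of those with positive limit. Then (A1) is clear. Note that every vertex has $o(n)$ non-neighbours.

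By supersaturation [5], a set of $|K|$-tuples of positive density contains a positive proportion of all boxes with sides of size $2^s$. Almost all boxes span tournaments, and a tournament on $2^s$ vertices contains a transitive one on $s$ vertices. This gives (A2).

Both sides of (1) equal $n/2-|N^+(u)\cap N^+(v)|+o(n)$, which proves (1). Fix $u$, and let $S$ be the set of $v\in N^+(u)$ such that $uv$ lies in fewer than $\varepsilon n$ cyclic triangles. By (1), each $v\in S$ has at most $\varepsilon n+o(n)$ in-neighbours in $S$. So $|S|\le 3\varepsilon n$, and there are at most $3\varepsilon n^2$ such arcs (see also [8]).

For small $\varepsilon$, at least half of the copies of $K$ therefore have $\varepsilon n-o(n)$ suitable extensions. One isomorphism type of extension has positive density, which gives (A3). ∎

Call a countable tournament *allowed* if all its finite subtournaments lie in $\mathcal A$. By (A2), replacing a vertex of $K\in\mathcal A$ with an infinite transitive sequence gives an allowed tournament. By (A3) and König's lemma, applied repeatedly, every allowed tournament extends to an allowed one in which every arc lies in a cyclic triangle.

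### 2.2 Contractions and steps

A *contraction* is a map $f$ between tournaments such that $u\to v$ implies $f(u)\to f(v)$ or $f(u)=f(v)$. Then $f(u)\to f(v)$ implies $u\to v$. Also,
$$f(u)=f(v)\ \text{ and }\ u\to w\to v\quad\Longrightarrow\quad f(w)=f(u).\tag{2}$$
In particular, a cyclic triangle is either mapped injectively or *collapsed* to one vertex.

An *array* $(v_{ij})$ of vertices has finitely many rows $i$ and linearly ordered columns $j$. It is *homogeneous* if the relation ($\to$, $\leftarrow$ or $=$) between $v_{ij}$ and $v_{i'j'}$ depends only on $i$, $i'$ and the relative order of $j,j'$. A *subarray* is obtained by selecting columns. By Ramsey's theorem, long arrays have long homogeneous subarrays, and infinite arrays have infinite ones.

A *step* is a homogeneous pair of rows $(x,y)$ such that, possibly after reversing the column order,
$$x_i\to x_j,\qquad y_j\to y_i,\qquad x_j\to y_i,\qquad y_j\to x_i\qquad\text{for all } i<j.$$
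Note that $x_1,x_3,y_2$ form a cyclic triangle.

**Lemma 4.** *A contraction $f$ defined on a step $(x,y)$ is either constant on $x$ or injective on each row. A homogeneous subarray of the image with at least three columns is a single vertex in the first case and a step in the second.*

*Proof.* Suppose that $f(x_i)=f(x_j)$ or $f(y_i)=f(y_j)$, where $i<j$.

- If $x_l\to y_l$ for all $l$, apply (2) to $x_j\to y_j\to x_i$ or to $y_j\to x_i\to y_i$.
- Otherwise $y_l\to x_l$ for all $l$. Apply (2) to $x_j\to y_i\to x_i$ or to $y_j\to x_j\to y_i$.

In each case $f(x_l)=f(y_l)$ for some $l$. We have $y_l\to x_h\to x_l$ for $h<l$, and $x_l\to x_h\to y_l$ for $h>l$. So $f$ is constant on $x$.

For the second assertion, the constant case follows from $x_3\to y_2\to x_1$ and homogeneity. In the injective case, an equality $f(x_i)=f(y_j)$ with $i\ne j$ would, by homogeneity, give two equal entries in one row. So all arcs defining the step are preserved. ∎

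### 2.3 Turing machines

Fix a Turing machine $\mathsf M$ with instructions numbered $1,\dots,A$. An instruction specifies a state, a symbol read, a symbol written, a move $\pm1$ and a next state.

A *run* is a word $\alpha_0\dots\alpha_{n-1}$ of instructions that $\mathsf M$ executes from some configuration, with arbitrary state and arbitrary tape contents. Call $\mathsf M$ *immortal* if it has arbitrarily long runs, and *mortal* otherwise. By compactness, immortality means that $\mathsf M$ runs forever from some such configuration.

**Hooper's theorem [7].** *It is undecidable whether a given Turing machine is immortal.*

We describe runs by local rules, using the standard device of stack pointers. Given a word, let $h_t$ be the sum of the moves before time $t$. For $\sigma=\pm1$, write $P_\sigma(t,u)$ if $u$ is the last time before $t$ with $h_u=h_t+\sigma$.

**Lemma 5.** *A run satisfies the following rules for all $t\le n-2$.*

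- **(R1)** *The next state of $\alpha_t$ is the state of $\alpha_{t+1}$.*
- **(R2)** *If $\alpha_t$ moves by $-\sigma$, then $P_\sigma(t+1,t)$.*
- **(R3)** *If $\alpha_t$ moves by $\sigma$ and $P_\sigma(t,u)$, then $\alpha_{t+1}$ reads what $\alpha_u$ writes. If also $P_\sigma(u,v)$, then $P_\sigma(t+1,v)$.*

*Conversely, a word that satisfies these rules with arbitrary relations $P'_\sigma$ in place of $P_\sigma$ is a run.*

*Proof.* Only (R3) needs comment. There $h_{t+1}=h_u$, and at times $u+1,\dots,t$ the head stays strictly on the $-\sigma$ side of $h_u$. Both assertions follow.

For the converse, we show $P_\sigma\subseteq P'_\sigma$ by induction on the first argument. Suppose $P_\sigma(t+1,v)$. If $\alpha_t$ moves by $-\sigma$, then $v=t$ and (R2) applies. Otherwise the head visits $h_t+\sigma$ between times $v$ and $t$. The last such visit $u$ satisfies $P_\sigma(t,u)$ and $P_\sigma(u,v)$, so induction and (R3) apply.

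By (R3), each return to a cell therefore reads the symbol last written there. Together with (R1), this makes the word a run. ∎

## 3. A regular tournament that records a run

Put
$$p=2A+19,\qquad C=4p+1,\qquad q=C(p+2),\qquad m_0=4C.$$
For every run of odd length $n$ we construct a regular tournament $W$. Let $\mathcal W$ be the family of these tournaments.

**The base.** Let $N=(3^n-1)/2$, which is odd. Take disjoint sets $L_{-2},\dots,L_{pn-1}$, called *levels*, with
$$|L_{-2}|=|L_{-1}|=N,\qquad |L_{pt+\phi}|=3^{n-1-t}\quad(0\le t<n,\ 0\le\phi<p).$$
Put $\Phi_\phi=\bigcup_t L_{pt+\phi}$, so that $|\Phi_\phi|=N$.

Linearly order each of $L_{-2},L_{-1},\Phi_0,\dots,\Phi_{p-1}$ so that levels are intervals. In $\Phi_3$, make the levels $L_{pt+3}$ with $P_{+1}(t,u)$ consecutive, for each $u$. This is possible because $t$ determines $u$. Do the same in $\Phi_4$ for $P_{-1}$.

Let $B$ be the tournament in which each of these $p+2$ sets is transitive in its order, and
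$$\Phi_\phi\to\Phi_{\phi+d}\quad\bigl(1\le d\le \tfrac{p-1}2,\ \text{indices mod }p\bigr),\qquad \Phi_\phi\to L_{-2}\to L_{-1}\to\Phi_\phi.$$

**The initial tournament.** The vertex set is $\mathbb Z_C\times V(B)$. Each *sheet* $\{g\}\times V(B)$ is a copy of $B$, and sheet $g$ dominates sheets $g+1,\dots,g+2p$.

The copy of a level in one sheet is a *strip*. The copy of one of the $p+2$ ordered sets in one sheet is a *class*. There are $q$ classes. Initially, all arcs between two given classes have the same direction. We never change arcs inside a class.

All changes will be invariant under $\mathbb Z_C$, so we describe them by the sets
$$S(\xi,\eta)=\{\delta:(g,\xi)\to(g+\delta,\eta)\}.$$
Initially $S(\xi,\eta)=\{0,\dots,2p\}$ whenever $\xi\to\eta$ in $B$.

**Recording the run.** *Mark* the following ordered pairs of level indices:

- $(pt,\ pt+2)$ and $(pt,\ pt+2+\alpha_t)$, for every $t$;
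- $(pu+1,\ pt+3)$, whenever $P_{+1}(t,u)$;
- $(pu+1,\ pt+4)$, whenever $P_{-1}(t,u)$.

In each marked pair the first level dominates the second in $B$. For $\xi$ in the first and $\eta$ in the second, set $S(\xi,\eta)=\{1,\dots,2p+1\}$. No degree changes. Within each sheet, the arcs between the two levels are reversed.

**Making the tournament regular.** Let $e(\xi)$ be the current outdegree minus indegree of $(g,\xi)$. It is even, since the order $C(p+2)N$ is odd. Also $\sum_\xi e(\xi)=0$. At present $e$ decreases by $2$ at each step along each ordered set, and $|e|\le(p+2)N$.

We use the following operation. Let $J$ be a level, and let $I$ be an interval that dominates $J$ in $B$, with no arcs between them changed so far. Let $D:I\to\mathbb Z$ be nondecreasing, with $|D|<2p|J|$. To *adjust $(I,J)$ by $D$*, write
$$(2p+1)|J|+D(\xi)=Q(\xi)|J|+R(\xi),\qquad 0\le R(\xi)<|J|,\quad 1\le Q(\xi)\le4p.$$
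Let $S(\xi,\eta)$ be $\{1,\dots,Q(\xi)\}$, together with $0$ if $\eta$ is among the last $R(\xi)$ elements of $J$.

This adds $2D(\xi)$ to $e(\xi)$ on $I$. On $J$ it adds a nonincreasing function whose oscillation (maximum minus minimum) is at most $2|I|$.

*First*, adjust each $(\Phi_\phi,L_{-2})$, taking $-2D(\xi)$ to be the mean of $e$ on the level of $\xi$. This mean is the value at the middle vertex of the level, so it is even. The function $D$ is nondecreasing and satisfies the required bound. Afterwards $e$ has mean zero on every level $L_\lambda$ with $\lambda\ge0$.

*Second*, for $\lambda=-2,-1,\dots,pn-2$ in turn, adjust $(L_\lambda,L_{\lambda+1})$ by $D=-e/2$. This makes $e$ vanish on $L_\lambda$. The function $e$ stays nonincreasing on every level, so only the bound on $D$ needs checking.

- For $\lambda=-2$, the mean of $e$ on $L_{-2}$ is minus its mean on $L_{-1}$, and its oscillation is at most $2(p+1)N$. Hence $|D|\le(3p+4)N/2<2pN$.
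- For $\lambda\ge-1$, every other level has mean zero, so $L_\lambda$ does too. Hence $|D|\le|L_\lambda|+|L_{\lambda-1}|\le12|L_{\lambda+1}|$.

The last level has one element and $\sum e=0$, so in the end $e$ vanishes everywhere. The result is a regular tournament $W$.

**Structure of $W$.** Consider the pairs $(I,J)$ that were adjusted or marked. Merge marked pairs that have the same first level and have their second levels in the same $\Phi_\phi$. Placing $I$ in any sheet and $J$ in any sheet gives a *rectangle*, with *sides* $I$ and $J$. An arc is *changed* if its direction differs from the initial one.

- **(W1)** Every changed arc joins the two sides of a rectangle. The rectangles between two given classes have pairwise disjoint sides. Each side is an interval of its class and a union of strips.
- **(W2)** In a rectangle $(I,J)$, the side $I$ splits into at most $C$ intervals, called *pieces*, with the following property. If $x\le x'$ lie in one piece, $y\le y'$ lie in $J$ and $x\to y$, then $x'\to y'$.
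- **(W3)** Suppose arcs go both ways between some piece and $J$. Then $I$ and $J$ lie in the same sheet. Moreover, either they are strips at levels $\lambda$ and $\lambda+1$, or $J$ is a strip at level $-2$ and vertices in the same strip of $I$ have the same out-neighbours in $J$.
- **(W4)** Let $w$ lie at a nonnegative level, and let $w_1,\dots,w_p$ lie in one sheet at consecutive nonnegative levels. Then $w$ lies in that sheet if and only if it has at least five in-neighbours and five out-neighbours among the $w_i$.

Properties (W1)–(W3) are read off from the construction. The pieces of an adjusted pair are the intervals on which $Q$ is constant, and $R$ is nondecreasing on each of them.

For (W4), at most four of the arcs between $w$ and the $w_i$ are changed: two by adjustments and two by marks. Initially, $w$ has at least $(p-1)/2\ge9$ arcs in each direction if it lies in the same sheet. Otherwise all $p$ arcs initially have one direction.

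## 4. Graphs that these tournaments avoid

For arrays in $W$, *homogeneous* will also require each row to lie in one class. Ramsey's theorem still applies, with bounds that depend on $q$ but not on $W$. The *interior* of an array omits its first and last columns.

Rows $x,y$ *interleave* if both $x_i,y_i$ dominate both $x_j,y_j$ whenever $i<j$. A *comb* consists of rows $a,b,c,z$ such that $a_1,b_1,c_1,a_2,b_2,c_2,\dots$ is a transitive tournament in this order and $c_j\to z_j\to a_j$ for all $j$.

**Lemma 6.** *The following hold in any homogeneous array in $W\in\mathcal W$ with at least $m_0$ columns.*

(a) *Interleaving rows lie in the same class.*

(b) *If $(x,y)$ is a step, then $x$ and $y$ lie in one sheet, and the interior of $y$ lies in one strip. If the interior of $x$ lies in a strip at level $\lambda$, then that of $y$ lies at level $\lambda+1$.*

(c) *In a comb, $a,b,c$ lie in one class $X$, and $z$ lies in another class $Y$. For one of the rows $x\in\{a,c\}$, the arc between $x_j$ and $z_j$ is changed for every $j$. If these arcs all lie in one rectangle, then $(b,z)$ is a step.*

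*Proof.* In (b) the classes of $x$ and $y$ differ, since a step contains a cyclic triangle. In (a), suppose that they differ.

In both cases the arc between $x_i$ and $y_j$ has one direction for $i<j$ and the other for $i>j$. So one of these two families consists of changed arcs. That family forms a connected bipartite graph. By (W1), the interiors of $x$ and $y$ lie in the sides of a single rectangle $(I,J)$. Some four interior columns use the same piece; renumber them $1,2,3,4$.

(a) By symmetry, assume $x$ is on the side $I$. Then $x_1\to y_2$ and (W2) give $x_4\to y_3$, a contradiction.

(b) Order the columns as in the definition of a step. If $y$ were on the side $I$, then $y_2\to x_1$ and (W2) would give $y_1\to x_2$, which is false. So $x$ is on the side $I$, and (W3) applies. If the interior of $x$ lies in one strip, then $x_3\to y_2\to x_1$ excludes the second alternative of (W3).

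(c) The first sentence follows from (a) and the cyclic triangles $a_jc_jz_j$. The second holds because $c_j\to z_j$ and $z_j\to a_j$ go in opposite directions between $X$ and $Y$.

Suppose the changed arcs lie in one rectangle $(I,J)$. Its side in $X$ is an interval, so it contains the interiors of $a,b,c$. This side is not $J$, since otherwise $z_j\to a_j$ would give $z_j\to c_j$. So it is $I$, and two consecutive triples, say those in columns $j$ and $j+1$, lie in one piece.

By (W2) we have $b_{j+1}\to z_j$, and $z_{j+1}$ dominates $b_j$ and $c_j$. Since $z_{j+1}\to c_j\to z_j$, property (W2) also gives $z_{j+1}\to z_j$. By homogeneity, $(b,z)$ is a step. ∎

Let $K$ be a finite tournament and $\Delta$ a cyclic triangle in $K$. Call $(K,\Delta)$ *forbidden* if every contraction from $K$ to a member of $\mathcal W$ collapses $\Delta$.

We write $\times$ for the categorical product, in which a pair is an arc if it is an arc in every coordinate.

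**Proposition 7.** *If $(K_1,\Delta_1),\dots,(K_l,\Delta_l)$ are forbidden, then for all large $s$ no member of $\mathcal W$ contains*
$$H=F_q[s]\times K_1[s]\times\dots\times K_l[s].$$

*Proof.* Suppose $H\subseteq W$. A vertex of $H$ consists of a *base point* in $F_q\times K_1\times\dots\times K_l$ and an index in $\{1,\dots,s\}^{l+1}$. By repeated pigeonholing, we can restrict the indices to a box with sides of size $m$ on which the class of a vertex depends only on its base point. Here $m\to\infty$ as $s\to\infty$, uniformly in $W$. Relabel each side as $\{1,\dots,m\}$. We have now coloured the base points with $q$ colours.

Fix all base coordinates except the one in $K_i$. We claim that the resulting colouring of $K_i$ is constant on $\Delta_i$.

For $v\in K_i$, let $r_v(j)$ be the corresponding vertex with index $(j,\dots,j)$. If $u=v$ or $u\to v$, then $r_u(j)\to r_v(j')$ for all $j<j'$. Pass to a homogeneous subarray with at least $\max(m_0,|K_i|)$ columns.

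Write $u\sim v$ if $r_u$ and $r_v$ interleave. By Lemma 6(a), such rows lie in one class. Since classes are transitive, $\sim$ is an equivalence relation. If $u\to v$ and $u\not\sim v$, then $r_u(j)\to r_v(j')$ for all $j\neq j'$.

Suppose that $u\sim u'$, $w\not\sim u$ and $u'\to w\to u$. Then the arcs at $r_w(1)$ alternate in direction along the increasing sequence $r_u(2),r_{u'}(3),r_u(4),\dots$. But by (W1) and (W2), the arcs at one vertex switch direction at most $2C+1$ times along a class. This contradiction shows that all arcs of $K_i$ between two $\sim$-classes have the same direction.

Choose a representative $v$ of each $\sim$-class, and distinct columns $j_v$. Mapping the whole $\sim$-class of $v$ to $r_v(j_v)$ gives a colour-preserving contraction $K_i\to W$. It collapses $\Delta_i$, which proves the claim.

Changing one coordinate at a time, we see that $\{v\}\times\Delta_1\times\dots\times\Delta_l$ is monochromatic for every $v\in F_q$. This colours $F_q$ with $q$ colours. Such a colouring has a monochromatic cyclic triangle, by induction: either the first colour occurs in all three top-level copies of $F_{q-1}$, or one copy omits it. So $H$ has a cyclic triangle inside one class of $W$, which is impossible. ∎

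## 5. Reading a run from an arbitrary host

Let $m_1$ be a number, computable from $\mathsf M$, such that every array in any $W\in\mathcal W$ with at most $8p+16$ rows and with $m_1$ columns has a homogeneous subarray with $m_0+2$ columns. Put
$$k=3^q+3(3m_1)^{2(q^2+1)}.$$
The essential point is that $k$ does not depend on the lengths of the runs.

**Proposition 8.** *Let $\mathcal A$ satisfy (A1)–(A3). Suppose that $F_q\notin\mathcal A$, and that no forbidden pair $(K,\Delta)$ has $K\in\mathcal A$ and $|K|\le k$. Then $\mathsf M$ is immortal.*

*Proof.* We use the second hypothesis in this form:

> $(*)$ For every $K\in\mathcal A$ with $|K|\le k$ and every cyclic triangle $\Delta$ in $K$, some contraction from $K$ to a member of $\mathcal W$ does not collapse $\Delta$.

**Part 1: some allowed tournament contains an infinite step.**

Suppose not. Starting from $C_3\in\mathcal A$, build $F_q$ by replacing vertices with cyclic triangles one at a time. We reach some $K\in\mathcal A$ with $|K|\le3^q$ and some $v\in K$ such that replacing $v$ with a cyclic triangle gives a tournament outside $\mathcal A$.

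The vertices of $K$ are the leaves of a ternary tree. Choose $v'$ and $v''$ in the two sibling branches of $v$. If a contraction of $K$ identifies $v$ with another vertex, then by (2) it collapses all three branches at their last common ancestor. In particular, it identifies $v'$ and $v''$.

To *expand* a vertex $u$, proceed as follows.

1. Replace $u$ with an infinite transitive sequence $a_1,b_1,c_1,a_2,\dots$.
2. Add vertices $z_j$ that make this a comb, keeping the tournament allowed.
3. Pass to an infinite homogeneous subarray. By assumption, $(b,z)$ is not a step, so no two of its columns form one.
4. Keep $m_1$ columns. Call the $3m_1$ vertices $a_j,b_j,c_j$ the *children* of $u$.

Expand $v$, then its children, and so on, to depth $q^2+1$. Call the final descendants *tips*. They form a transitive tournament, and each is joined to $K-v$ as $v$ was. Finally, complete every arc between tips to a cyclic triangle using (A3). The result lies in $\mathcal A$ and has at most $k$ vertices.

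By $(*)$, applied to a triangle formed by $v'$, $v''$ and a tip, there is a contraction $f$ to some $W\in\mathcal W$ with $f(v')\ne f(v'')$.

The map $f$ is injective on tips. Indeed, if it identified two tips, it would collapse the cyclic triangle added on them. By the choice of $K$ and $v$, some vertex of $K-v$ has both an in-neighbour and an out-neighbour in this triangle. By (2), that vertex is identified with a tip. This forces $f(v')=f(v'')$.

For a node $u$ of the expansion tree, let $\Sigma(u)$ be the set of ordered pairs of classes $(X,Y)$ such that two tips below $u$ are mapped into the $X$-sides of two different rectangles between $X$ and $Y$. We claim that every internal node $u$ has a child $u'$ with $\Sigma(u')\subsetneq\Sigma(u)$.

Choose one tip below each child of $u$. The images of these tips and of the $z_j$ form a comb in $W$. Pass to a homogeneous subarray with $m_0$ columns. Its rows $(b,z)$ do not form a step, because arcs pull back under $f$. So the changed arcs in Lemma 6(c) lie in at least two rectangles between some classes $X$ and $Y$. Thus $(X,Y)\in\Sigma(u)$.

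Take one of these arcs. It joins some $f(z_j)$ to the image of a tip below a child $u'$. Every tip below $u'$ is joined to $z_j$ in the same direction. Hence every such tip mapped into $X$ is joined to $f(z_j)$ by a changed arc. All these arcs lie in one rectangle, so $(X,Y)\notin\Sigma(u')$. This proves the claim.

We can therefore descend $q^2+1$ times with $\Sigma$ strictly decreasing. This is impossible, since $|\Sigma|\le q^2$.

Now fix an allowed tournament $\Omega$ that contains an infinite step and in which every arc lies in a cyclic triangle.

**Part 2: steps can be continued.**

Let $(x,y)$ be an infinite step in $\Omega$. We find a row $z$ such that $(y,z)$ is a step on an infinite set of columns.

Choose $z_j$ forming a cyclic triangle with $y_{3j-1}$ and $y_{3j+1}$. Pass to an infinite homogeneous subarray of the array with columns
$$(x_{3j-1},\,x_{3j},\,x_{3j+1},\,y_{3j-1},\,y_{3j},\,y_{3j+1},\,z_j).$$
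Apply $(*)$ to $m_1$ of these columns, with a cyclic triangle that has two vertices in $x$. By Lemma 4, the resulting contraction is injective on $x$ and on $y$.

Take a homogeneous subarray of the image with $m_0+2$ columns. By Lemmas 4 and 6(b), the interior of each of its three $y$-rows lies in one strip. On the interior columns, these three rows and the $z$-row form a comb, possibly after reversing the order.

By (W1), the changed arcs in Lemma 6(c) lie in one rectangle. So the images of the pairs $(y_{3j},z_j)$ form a step. Arcs pull back under contractions, and our array in $\Omega$ is homogeneous. Hence the pairs $(y_{3j},z_j)$ form an infinite step in $\Omega$.

**Part 3: following the levels.**

Fix any large $L$. By Part 2 and Ramsey's theorem, $\Omega$ contains an infinite homogeneous array with rows $0,\dots,L$ in which every two consecutive rows, in order, form a step. Write $i\Rightarrow i'$ if the entry of row $i$ dominates the entry of row $i'$ in the same column.

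For $3\le i\le L-2p$, *window $i$* consists of rows $i-3,\dots,i+2p$. Its *core* consists of rows $i,\dots,i+2p$.

Choose window $3$ and at most three other windows. Apply $(*)$ to $m_1$ columns of these rows, with a cyclic triangle that has two vertices in row $0$. Pass to a homogeneous subarray of the image with $m_0$ columns. Call the result a *picture* of the chosen windows. Let $w_i$ be the entry of row $i$ in a fixed interior column of the picture. Then $w_i\to w_{i'}$ implies $i\Rightarrow i'$.

By Lemma 4, each window in a picture is either a single vertex or a sequence of steps. In the second case, Lemma 6(b) puts its rows from the second onwards in one sheet at consecutive levels. Its core therefore lies at consecutive *nonnegative* levels. Window $3$ is always of the second kind.

Call a window *good* in a picture if it is of the second kind and lies in the sheet of $w_3$. We show by induction on $i$ that window $i$ is good in every picture for which it is chosen. This holds for $i=3$.

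Suppose it holds for $i$. Apply (W4) in a picture of windows $3$ and $i$. It shows that, with respect to $\Rightarrow$, row $3$ has at least five in-neighbours and five out-neighbours among rows $i+1,\dots,i+p$.

Now take any picture that includes window $i+1$. If this window were a single vertex, then (2) would make row $3$ constant in the picture, which it is not. If the window lay in a different sheet from $w_3$, those ten arcs would be preserved, contradicting (W4). So window $i+1$ is good.

**Part 4: decoding.**

Suppose rows $i,i'$ lie in the cores of a picture, with $w_i,w_{i'}$ at levels $\lambda,\lambda'$. All cores lie in one sheet. So whenever $\lambda'-\lambda$ is congruent modulo $p$ to one of $2,\dots,(p-1)/2$,
$$i'\Rightarrow i\quad\Longleftrightarrow\quad(\lambda,\lambda')\text{ is marked}.\tag{3}$$
The left side does not depend on the picture.

Call row $i$ a *start* if $i+2\Rightarrow i$. If $i$ and $i+2$ lie in one core, then by (3) this holds exactly when the level of $w_i$ is divisible by $p$. So the starts in $[3,L-2p]$ form a progression $i_t=i_0+pt$, with $L/p-O(1)$ terms.

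Again by (3), there is a unique $\alpha'_t\in\{1,\dots,A\}$ with $i_t+2+\alpha'_t\Rightarrow i_t$. Define
$$P'_{+1}(t,u)\iff i_t+3\Rightarrow i_u+1,\qquad P'_{-1}(t,u)\iff i_t+4\Rightarrow i_u+1.$$

An instance of (R1)–(R3) involves only times $t,t+1,u,v$. Take a picture of windows $3,i_t,i_u,i_v$. It sends the corresponding starts to levels $p\hat t,\ p(\hat t+1),\ p\hat u,\ p\hat v$ in the tournament of a genuine run.

By (3), the letters $\alpha'$ at $t,t+1,u,v$ equal the letters of that run at $\hat t,\hat t+1,\hat u,\hat v$. Likewise, each relation $P'_\sigma$ among these times holds if and only if the corresponding relation $P_\sigma$ does. The instance holds in the genuine run, so it holds for $(\alpha',P')$.

By Lemma 5, $\alpha'$ is a run. Since $L$ was arbitrary, $\mathsf M$ is immortal. ∎

## 6. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Given $\mathsf M$, compute $q$ and $k$. Consider, up to isomorphism, all pairs $(K,\Delta)$ with $|K|\le k$. Let $\mathcal P_s$ consist of those for which $\Delta$ is collapsed by every contraction of $K$ to the tournament of a run of odd length at most $s$.

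The set $\mathcal P_s$ is computable from $\mathsf M$ and $s$. It contains all forbidden pairs with $|K|\le k$. There are only finitely many pairs to consider, so for large $s$ it contains no others. Put
$$H_s=F_q[s]\times\prod_{(K,\Delta)\in\mathcal P_s}K[s].$$

Suppose $\mathsf M$ is immortal. Then $\mathcal W$ contains arbitrarily large regular tournaments. By Proposition 7, they all avoid $H_s$ once $s$ is large.

Suppose $\mathsf M$ is mortal. We claim that $\kappa^0(H_s)<1/2$ for every $s$. Otherwise, apply Lemma 3 to a sequence of $H_s$-free graphs with $\delta^0\ge(1/2-o(1))n$. By Proposition 8, the class $\mathcal A$ contains a tournament $K$ such that $K[s]$ is a factor of the product $H_s$. Projection to this factor shows that $H_s\subseteq K[s|H_s|]$. The latter lies in $\mathcal A$ by (A2), a contradiction.

Now suppose a recursively enumerable set $\mathcal N$ as in the theorem exists. Then $\mathsf M$ is immortal if and only if some $H_s$ lies in $\mathcal N$. So immortality is recursively enumerable. Mortality is recursively enumerable too: search for a length with no run. Hence immortality is decidable, contradicting Hooper's theorem. ∎

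*Proof of Corollary 2.* (a) The conjectured criterion is decidable. An $h$-vertex subgraph of some $F_r$ lies in $F_h$, by suppressing non-branching nodes of the ternary tree. Containment in some $C_{2k+1}^k$ depends only on the existence of a suitable cyclic order of $h$ points and their antipodes, and there are finitely many such orders.

(b) Suppose $\gamma$ exists. Let $\mathcal N$ be the set of $H$ for which some oriented graph $R$ with $\delta^0(R)>(1/2-\gamma(|H|))|R|$ admits no homomorphism from $H$. This set is recursively enumerable. Blow-ups of $R$ show that each $H\in\mathcal N$ has $\kappa^0(H)>1/2-\gamma(|H|)$, and hence $\kappa^0(H)=1/2$.

Suppose infinitely many regular tournaments avoid $H$. By supersaturation, every homomorphic image of $H$ has density $o(1)$ in them. A random subtournament of large fixed order is then a suitable $R$ with positive probability. So $H\in\mathcal N$, and $\mathcal N$ contradicts Theorem 1. ∎

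## 7. An explicit counterexample to the Araujo–Xiang conjecture

This section is independent of the preceding ones.

**Proposition 9.** *Let $Z=C_{93}^{46}$ and $H=F_{3^{94}}\times Z$. Then $H$ lies in some $F_r$ and in some $C_{2k+1}^k$, but $H$ is not Turánable.*

*Proof.* The graph $H$ lies in a blow-up of each factor. A blow-up of $F_r$ lies in a larger $F_{r'}$. A blow-up of $Z$ lies in a large $C_{2k+1}^k$: use short intervals around 93 equally spaced points.

Define a tournament $U_k$ on $\mathbb Z_3\times\{-k,\dots,k\}$. Let $(g,i)\to(g,j)$ for $i<j$. Let $(g,i)\to(g+1,j)$, except that this arc is reversed when
$$i+2j\ge-k\quad\text{and}\quad 2i+j\le k.\tag{4}$$
The numbers of pairs satisfying (4) with first coordinate $i$, and with second coordinate $i$, are respectively
$$\min(k,k-2i)+\left\lfloor\tfrac{k+i}2\right\rfloor+1\quad\text{and}\quad\min(k,k+2i)+\left\lfloor\tfrac{k-i}2\right\rfloor+1.$$
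The first minus the second equals $-i$. So every outdegree is $(k-i)+(2k+1)+i=3k+1$, and $U_k$ is regular.

Suppose $H\subseteq U_k$, and colour each vertex by its coordinate $g$. Each vertex of $F_{3^{94}}$ then determines one of $3^{93}$ colourings of $Z$.

Every $m$-colouring of $F_{3m}$ contains a monochromatic $F_3$. This follows by induction, since either all 27 top-level copies of $F_{3m-3}$ contain the first colour, or one omits it. We therefore obtain a copy of $F_3\times Z$ whose colours depend only on the coordinate in $Z$. For this colouring of $Z$, every subgraph of $Z$ that embeds in $F_3$ has a colour-preserving embedding in $U_k$.

In $Z$, put $x_i=i$ and $y_i=i+46$ for $1\le i\le46$. Both sequences are transitive, and $x_i\to y_j$ exactly when $j\le i$. Some six indices have the same pair of colours on $(x_i,y_i)$; renumber them $1,\dots,6$. The two colours differ, because $x_1,x_2,y_2$ form a cyclic triangle.

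Consider the directed paths $x_1x_2x_4x_5$ and $y_1y_3y_4y_6$, together with the arcs
$$x_1\to y_1,\qquad y_3\to x_2,\qquad x_4\to y_4,\qquad y_6\to x_5.$$
This graph is acyclic and has eight vertices, so it embeds in $F_3$. Its colour-preserving image in $U_k$ gives four pairs $(i,j)$, increasing in both coordinates, that alternately satisfy and violate (4). But any pair lying coordinatewise between two solutions of (4) is again a solution. This is a contradiction. ∎

Our argument does not determine whether it is decidable that a given oriented graph perfectly tiles all large regular tournaments of suitable order.
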